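# Quadratic growth of causal triangulations by flipping one sign per strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sisko, Yambartsev and Zohren grow the uniform infinite causal triangulation one triangle at a time, using moves labelled $+$ and $-$, and prove that it has fractal dimension two. We show that changing one uniformly chosen $+$ to a $-$ in each strip turns the moves into independent fair coin tosses. Both volume bounds then follow from one inequality and the Chernoff bound for a fair coin. The proof also gains a logarithm in each bound. With Khinchin's law of the iterated logarithm, the same coupling gives the exact lower envelope of the volume.

## 1. Introduction

### The growth process

We recall the process of [SYZ]. Fix $m\ge1$. Start with an $m$-gon, triangulated by joining its vertices to a central vertex $o$. At each step the boundary vertices form a list $x_1,\dots,x_a$, and the edge $(x_a,x_1)$ is marked. A triangle is glued to the marked edge in one of two ways.

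- **The $+$ move**, with probability $\frac{a+1}{2a}$, adds a triangle $(x_a,y,x_1)$ with a new vertex $y$. The list becomes $x_1,\dots,x_a,y$.
- **The $-$ move**, with probability $\frac{a-1}{2a}$, adds the triangle $(x_a,x_2,x_1)$. The list becomes $x_2,\dots,x_a$.

Let $M_n$ be the boundary length after $n$ moves. Let $n_t$ be the first time at which both ends of the marked edge are at distance $t$ from $o$. Thus $n_1=0$, and $n_t$ is the number of triangles added up to level $t$.

The fractal dimension theorem of [SYZ, Proposition 3.1 and Theorem 3.1] concerns $m=1$. It says that almost surely there are $\gamma_1,\gamma_2\in(0,\infty)$ such that

$$
\gamma_1\frac{t^2}{\log^2 t}\le n_t\le \gamma_2\,t^2\log^2 t\quad(t\ge2),
\qquad\text{and hence}\qquad
d_h:=\lim_{t\to\infty}\frac{\log n_t}{\log t}=2. \tag{1}
$$

We prove the following stronger statement.

**Theorem 1.** *For every $m\ge1$, almost surely there are $c,C\in(0,\infty)$ such that*

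$$
c\,\frac{t^2}{\log t}\le n_t\le C\,t^2\log t\qquad\text{for all }t\ge2 .
$$

*In particular, (1) holds.*

The complete proof is Section 2. The later sections are complements. Section 3 proves the following refinement, and Section 4 reproves that the process samples the uniform infinite causal triangulation (UICT).

**Theorem 2.** *For every $m\ge1$, almost surely*

$$
\liminf_{t\to\infty}\frac{n_t\log\log t}{t^2}=2,
\qquad
\limsup_{t\to\infty}\frac{n_t}{t^2\log\log t}\le 8 .
$$

### Previous proofs

Durhuus, Jonsson and Wheater [DJW10, Section 3] first proved that the UICT has dimension two almost surely. Their lower and upper bounds have orders $t^2/\log^2t$ and $t^2\log t$. They use a bijection with trees, the spine decomposition, and two tail estimates. The upper tail comes from an induction on generating functions.

The proof in [SYZ] avoids trees. It establishes separate strong laws for $M_n^2-3n$ and for $M_n-\sum_i1/M_i$, each by $L^2$ martingale convergence and Kronecker's lemma. Two different pathwise comparisons then give the two bounds.

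The shortest other route I know starts from [DJW07, Lemma 5 and the remark after it]. There the volume $V_t$ of a ball in the associated tree is shown to satisfy $\mathbb E V_t=O(t^2)$ and $\mathbb E V_t^{-1}=O(t^{-2})$. Markov's inequality along dyadic radii then gives (1). This route needs the tree correspondence, the size-biasing formula, the decay of the survival probability, a convexity argument, and a separate computation of the mean.

For conditioned trees with binomial offspring, Barlow and Kumagai [BK, Propositions 2.7 and 2.8] proved volume tail bounds and showed that iterated-logarithm oscillations occur. In particular, they showed that the analogue of the lower limit in Theorem 2 is finite.

### What is new

Each of these proofs needs two probabilistic estimates for the model, one for each bound. Here both are replaced by one exact counting statement, the flipping lemma below. The two bounds are then the two terms on the left of a single inequality, (5). The only probabilistic estimate is for a fair coin. No trees, martingales or branching-process estimates are used, and no lemma of [SYZ] is assumed.

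The coupling has classical relatives. A critical branching process conditioned to survive can be viewed as a process with immigration [LPP]. Processes with immigration have a Lamperti representation by random walks [CPU, Section 1.1], and our identity (4) is of that type. Pitman's theorem [P] gives a different coupling of the boundary chain with simple random walk. I have not seen the flipping lemma, inequality (5), or the constant $2$ for this model in the literature.

## 2. Proof of Theorem 1

### Step 1: strips are words

The boundary list is a queue: a $+$ appends a vertex, and a $-$ removes the first vertex. Give $o$ the label $0$ and the initial boundary vertices the label $1$. Give each new vertex the label of the current $x_1$ plus one.

By induction, the labels along the queue are nondecreasing and differ by at most one. So every edge joins labels that differ by at most one. Also, every vertex except $o$ has a neighbour with a smaller label. Hence the labels are the distances from $o$.

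Put $L_t=M_{n_t}$. At time $n_t$ the queue consists of $L_t$ vertices of label $t$, and $n_{t+1}$ is the time at which the last of them leaves. Call the word formed by the moves between these two times *strip $t$*.

Let $W(a,b)$ be the set of words that have $a$ minus signs and $b$ plus signs and end in a minus. Strip $t$ lies in $W(L_t,L_{t+1})$, so

$$
n_{t+1}-n_t=L_t+L_{t+1}. \tag{2}
$$

Conversely, for $a,b\ge1$, every word of $W(a,b)$ takes the boundary length from $a$ to $b$ through positive values. A move from length $i$ to length $j$ has probability $j/(2i)$, so the product of the move probabilities telescopes. Given the past up to time $n_t$, with $L_t=a$, we get

$$
\mathbb P(\text{strip }t=w\mid\text{past})=\frac ba\,2^{-(a+b)}
\qquad\text{for every }w\in W(a,b). \tag{3}
$$

### Step 2: flip one sign per strip

**Flipping lemma.** *In each strip, choose one plus sign uniformly at random, using fresh randomness, and change it to a minus. The resulting infinite sequence consists of independent fair signs.*

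*Proof.* Suppose inductively that $n_t<\infty$. Condition on the earlier strips and their flips, and put $a=L_t$.

Fix $b\ge1$ and $v\in W(a+1,b-1)$. Exactly $a$ strips can produce $v$. They are obtained by turning one of the $a$ non-final minus signs of $v$ back into a plus. Each has the probability given in (3), and the required plus is then chosen with probability $1/b$. So the flipped strip equals $v$ with probability

$$
a\cdot\frac ba\,2^{-(a+b)}\cdot\frac1b=2^{-\text{length}(v)} .
$$

This is exactly the law of a fair coin tossed until its $(a+1)$-st minus. In particular these probabilities sum to one, so $n_{t+1}<\infty$ almost surely.

The next value $L_{t+1}=b$ can be read from $v$. Therefore the successive flipped strips have the same joint law as the successive blocks cut from one fair sequence by these stopping rules. Concatenating the blocks proves the lemma. ∎

Let $S_n$ be the sum of the first $n$ signs of the new sequence, and put $S_n^*=\max_{k\le n}|S_k|$. By the lemma, $S$ is a simple symmetric random walk. Exactly $t-1$ of the first $n_t$ signs were flipped, so

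$$
L_t=m+2(t-1)+S_{n_t}. \tag{4}
$$

### Step 3: sum over the strips

Write $N=n_{t+1}$. By (2) and (4),

$$
N=\sum_{s=1}^t(L_s+L_{s+1})=2t^2+2mt+\sum_{s=1}^t\bigl(S_{n_s}+S_{n_{s+1}}\bigr).
$$

Hence $|N-2t^2|\le 2t\,(m+S_N^*)$. Squaring and dividing by $2t^2N$ gives

$$
\boxed{\ \frac{N}{2t^2}+\frac{2t^2}{N}\ \le\ 2+\frac{2\,(m+S_N^*)^2}{N}\ } \tag{5}
$$

Since $\mathbb E e^{\lambda S_n}=(\cosh\lambda)^n\le e^{n\lambda^2/2}$, Markov's inequality gives

$$
\mathbb P\bigl(|S_n|\ge2\sqrt{n\log n}\bigr)\le 2n^{-2}.
$$

By Borel–Cantelli, almost surely $S_n^*=O(\sqrt{n\log n})$. This is a statement about the whole path, so it applies at the random times $N\ge2t$.

By (5), both $N/t^2$ and $t^2/N$ are therefore $O(\log N)$. Taking logarithms gives $\log N-2\log t=O(\log\log N)$, so $\log N\sim2\log t$. Both ratios are thus $O(\log t)$.

This proves the bounds for all large $t$. Since $0<n_t<\infty$ for $t\ge2$, adjusting $c$ and $C$ covers the remaining values. ∎

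## 3. Proof of Theorem 2

Put $\varphi(n)=\sqrt{2n\log\log n}$ for $n\ge3$. Khinchin's law of the iterated logarithm [F, Chapter VIII] states that almost surely

$$
\limsup_{n\to\infty}\frac{S_n}{\varphi(n)}=\limsup_{n\to\infty}\frac{-S_n}{\varphi(n)}=1 .
$$

In particular, $S_n^*\le(1+o(1))\varphi(n)$. By Theorem 1, we also have $\log\log n_t\sim\log\log t$.

The right side of (5) is therefore at most $(4+o(1))\log\log t$. This gives the bound $8$ on the upper limit. We do not claim that this constant is sharp.

The assertion about the lower limit is equivalent to $\ell=1$, where

$$
\ell=\liminf_{t\to\infty}\frac{\varphi(n_t)}{2t}.
$$

*Proof that $\ell\le1$.* Take a sequence $n\to\infty$ along which $-S_n\sim\varphi(n)$, and define $t$ by $n_t\le n<n_{t+1}$. At most $t$ of the first $n$ signs were flipped, so $0<M_n\le m+S_n+2t$. Hence

$$
2t\ge(1-o(1))\varphi(n)\ge(1-o(1))\varphi(n_t).
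$$

*Proof that $\ell\ge1$.* Take a sequence $t\to\infty$ along which $\varphi(n_t)/(2t)\to\ell$. Since $\ell$ is finite, $n_t=o(t^2)$ along this sequence.

Fix $\varepsilon\in(0,1)$. By (2), $L_1+\dots+L_t\le n_t$ for $t\ge2$. So some integer $s\in[(1-\varepsilon)t,t]$ satisfies $L_s\le n_t/(\varepsilon t)=o(t)$. By (4),

$$
(1+o(1))\varphi(n_t)\ge S^*_{n_t}\ge-S_{n_s}=m+2(s-1)-L_s\ge2(1-\varepsilon)t-o(t).
$$

Thus $\ell\ge1-\varepsilon$. Letting $\varepsilon\to0$ completes the proof. ∎

## 4. The process samples the UICT

Theorems 1 and 2 concern the growth process itself. We now check directly that its strip words encode the UICT, as in [SYZ, Theorem 2.3]. It follows that both theorems also hold for the number of triangles below level $t$ in the UICT.

**Definitions.** A *causal strip* is a triangulated annulus in which each triangle has an edge on one boundary cycle and its opposite vertex on the other. A *section* of height $t$ is a stack of $t-1$ causal strips with a marked vertex on the bottom cycle. Write $k_1=m,k_2,\dots,k_t$ for its cycle lengths.

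We use the boundary convention of [DJW10]: a *finite causal triangulation* is a section of any height, capped by one extra triangle on each top edge. The UICT with boundary length $m$ is the local limit of the uniform finite causal triangulation with $K$ triangles, as $K\to\infty$ with $K\equiv m\pmod 2$.

**Coding.** Take a causal strip with a marked lower vertex. Read its triangles in cyclic order, finishing with the triangle on the lower edge that ends at the marked vertex. Write $-$ for a triangle with a lower edge and $+$ for a triangle with an upper edge. Mark the apex of the last triangle and continue with the next strip.

Gluing triangles in the order given by the words inverts this operation. So sections with cycle lengths $k_1,\dots,k_t$ correspond bijectively to $\prod_{s<t}W(k_s,k_{s+1})$.

**Proposition 3.** *The section coded by the first $t-1$ strips of the growth process has the law of the section of height $t$ of the UICT.*

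*Proof.* Fix a section $T$ of height $t$ with $n$ triangles and top length $k$. Multiplying (3) over its strips shows that the growth process produces the code of $T$ with probability $(k/m)2^{-n}$.

Now code each cap triangle by a minus. Finite causal triangulations with $K$ triangles then correspond to $\pm1$ paths from $m$ that first hit $0$ at time $K$. Indeed, such a path splits uniquely into words by the rule of Step 1, and the first word without a plus is the cap.

By the ballot theorem [F, Chapter III] and Stirling's formula, the number of these paths is

$$
A(K,m)=\frac mK\binom{K}{(K-m)/2}\sim\sqrt{2/\pi}\;m\,2^KK^{-3/2}.
$$

The proportion that begin with the code of $T$ is therefore

$$
\frac{A(K-n,k)}{A(K,m)}\longrightarrow\frac km\,2^{-n}.
$$

The two probabilities agree. ∎

The disc built by the growth process may contain triangles with all three vertices on one level. In [SYZ] these are removed by a bijection that preserves the cycle lengths. The probability $(k/m)2^{-n}$ depends only on those lengths, so Proposition 3 holds equally with any such bijection in place of our coding.
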